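\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\bf R}}
\newcommand{\F}{{\cal F}}
\newcommand{\B}{{\cal B}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\wick}[1]{{:}\,#1\,{:}}
\begin{document}

\title{Renormalization and convergence in law for all derivatives of intersection local time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the asymptotic behavior of every derivative of the mollified intersection local time, in every dimension, for fractional Brownian motion of any Hurst index and for rotationally symmetric stable processes of any index. We find exactly when the centered process converges. In all other cases we give the rate of renormalization and prove a functional limit theorem, jointly with the underlying path.
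\end{abstract}

\section{Introduction}

Let $X_t$ be a fractional Brownian motion in $\R^d$ of index $H\in(0,1)$, with $Ee^{ip\cdot X_t}=e^{-|t|^{2H}|p|^2/2}$, and let $f_t$ be the density of $X_t$. For a multi-index $k$ put $g_\eps=\partial^kf_\eps$ and
\begin{equation}\label{def}
A_\eps(T)=\int_0^T\!\!\int_0^t g_\eps(X_t-X_s)\,ds\,dt,\qquad \bar A_\eps=A_\eps-EA_\eps .
\end{equation}
We write $L=\log(1/\eps)$. When $k=0$ and $Hd<1$, $A_\eps(T)$ converges to a continuous increasing process $\alpha_T$, the {\it intersection local time}.

For $k=0$, Varadhan \cite{V} showed that centering suffices for planar Brownian motion. Yor \cite{Yor} and Calais and Yor \cite{CY} found Gaussian limits in higher dimensions, and Rosen \cite{R1} treated planar stable processes. The fractional case was studied by Hu and Nualart \cite{HN} and by Jaramillo and Nualart \cite{JN2}, who found Rosenblatt limits for $H>3/4$.

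Rosen \cite{R2} constructed the first derivative on the line. Markowsky \cite{M} proved that for planar Brownian motion and $|k|=1$ the process $A_\eps/L$ converges in law to a Brownian motion, with an analogue for planar stable processes of index in $(1,2)$. For fractional Brownian motion and $|k|=1$, limit theorems at a fixed time appear in \cite{JN1,Yu,DMWY,GJY}. For higher derivatives there are sufficient conditions for convergence \cite{Yu,DM}, and Xu and Yu \cite{XY} proved a central limit theorem for Brownian motion with $d\ge3$. Gu, Jiang and Yu \cite{GJY} pose the fractional case with $|k|\ge2$ as an open problem and make three conjectures about it.

We will settle all cases. Throughout, $W$ is a one-dimensional Brownian motion independent of $X$, and $\Rightarrow$ means convergence in law in $C[0,\infty)$ as $\eps\to0$, {\it jointly with $X$}. In the setting of the main theorem of \cite{M} our result is the following.

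\begin{theorem}\label{plane}
If $X$ is a standard planar Brownian motion and $k=(1,0)$, then
\[ L^{-1}A_\eps\Rightarrow-\frac1{2\pi}X^1+\frac1{\sqrt2\,\pi}W. \]
\end{theorem}

Remark: The limiting variance is $3T/(4\pi^2)$. This differs from the values in the arXiv versions of \cite{M} and \cite{XY}. The value $1/(4\pi^2)$ in \cite{XY} is that of the first chaos alone. By the computation there, the chaos of order $2n-1\ge3$ has variance asymptotic to $(2n-1)L/(2\pi^2n(n-1))$ at $T=1$. These coefficients are not summable, so the higher chaoses cannot be discarded one at a time. Our rates for $d=1$, $|k|\ge2$ also differ from those stated in \cite{XY}.

\medskip
The general answer depends on the two exponents
\[ a=Hd-1,\qquad b=H(d+2|k|)-2. \]
We call $\{b<0,\ a+b<0\}$ the {\it convergent case}. The remaining {\it divergent case} splits into six parts, on which we define a rate $V=V(\eps)$ and a clock $\Lambda$:
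\[
\begin{array}{ll|c|c}
&&V&\Lambda_T\\ \hline
a<0,&b=0&L&\alpha_T\\
a<0,&b>0&\eps^{-b}&\alpha_T\\
a=0,&b=0&L^2&T\\
a=0,&b>0&\eps^{-b}L&T\\
a>0,&a+b=0&L&T\\
a>0,&a+b>0&\eps^{-a-b}&T
\end{array}
\]
This rate competes with that of the lowest Wiener chaos. Let $q$ be the number of odd entries of $k$, with $q=2$ if there are none. Let $P_n$ be the term of degree $n$ in the Taylor series of $g_1$ at $0$, and put
\begin{gather*}
\varphi_{n,\eps}(u)=(u^{2H}+\eps^{2H})^{-(d+|k|+n)/2},\qquad \ell_n=\int_0^1u^n\varphi_{n,\eps}(u)\,du,\\
H_*=\frac{2q}{2q+1}\ \text{ if }d=1,\qquad H_*=1-\frac1{2q}\ \text{ if }d\ge2 .
\end{gather*}
When $q=1$ or $q(1-H)<1/2$, we will see that
\[ Z_T=\lim_{u\to0}u^{-q}\int_u^T\wick{P_q(X_t-X_{t-u})}\,dt \]
exists in $L^2$, where the colons denote Wick ordering. This is a Hermite-type process of order $q$. For $q=1$ it is $P_1(X_T)$.

\begin{theorem}\label{main}
For $T>0$, $\bar A_\eps(T)$ converges in $L^2$ if and only if we are in the convergent case, that is,
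\begin{equation}\label{crit}
H<\min\Big\{\frac2{d+2|k|},\frac3{2(d+|k|)}\Big\}.
\end{equation}
In the divergent case the following hold, with constants $\sigma,\sigma'\in(0,\infty)$.

(i) If $H<H_*$, then $V^{-1/2}\bar A_\eps\Rightarrow\sigma W\circ\Lambda$.

(ii) If $H>H_*$, or if $H=H_*$ and $d=|k|=1$, then $\ell_q^{-1}\bar A_\eps\Rightarrow Z$. The convergence also holds in $L^2$ at each time.

(iii) If $H=H_*$, $d\ge2$ and $q\ge2$, then $\ell_q^{-1}L^{-1/2}\bar A_\eps\Rightarrow\sigma'W$.

(iv) In the remaining cases with $H=H_*$, the limit $\lambda=\lim\ell_q/\sqrt V$ is finite and $V^{-1/2}\bar A_\eps\Rightarrow\lambda Z+\sigma W\circ\Lambda$. Here $\lambda=0$ exactly when $d=2$ and $|k|\ge3$.
\end{theorem}

Remark: For $d\ge3$ it is conjectured in \cite{GJY} that (1) convergence is equivalent to $a+b<0$; (2) there is a normal limit at rate $V=\eps^{-a-b}$ if $a+b>0$ and $H<(5+(-1)^{|k|})/8$; and (3) there is a normal limit at rate $V=L$ if $a+b=0$. By Theorem \ref{main}, (1) and (2) are true exactly when $d\ge2|k|$, and (3) is true exactly when $d>2|k|$.

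\medskip
For stable processes there is no competing chaos.

\begin{theorem}\label{stab}
Let $X$ be the L\'evy process in $\R^d$ with $Ee^{ip\cdot X_t}=e^{-t|p|^\beta}$, $0<\beta<2$. Let $f_t$ be its density, define $A_\eps$ by (\ref{def}), and put $H=1/\beta$. For all $d$ and $k$, $\bar A_\eps(T)$ converges in $L^2$ if and only if (\ref{crit}) holds. Otherwise $V^{-1/2}\bar A_\eps\Rightarrow\sigma W\circ\Lambda$ for some $\sigma\in(0,\infty)$.
\end{theorem}

For $a\le0$ the constant $\sigma$ is given explicitly by (\ref{theta}) and (\ref{sigma}). Mixed Gaussian limits governed by $\alpha_T$ were found by Chen, Li, Marcus and Rosen \cite{CLMR} for the $L^2$ modulus of continuity of Brownian local time. See also \cite{HY} for limit laws for self-intersection functionals of stable processes.

Section 2 outlines the argument. Sections 3, 4 and 5 contain the estimates, Section 6 proves Theorems \ref{plane} and \ref{main}, and Section 7 proves Theorem \ref{stab}.

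\section{Outline of the proof}

We index $X$ by $\R$ and fix a time horizon $T_0\ge1$. Constants $C,c>0$ do not depend on $\eps\in(0,1/2)$. Let $A_\eps(D)$ be the integral in (\ref{def}) taken over a region $D$. For an interval $I$ let $D_I=\{(s,t)\in I^2:s<t\}$, and let $D_T=D_{[0,T]}$. The law of $A_\eps(\cdot)$ is invariant under translations along the diagonal, and
\begin{equation}\label{scale}
A_\eps(z\,\cdot)\overset{d}{=}z^{(1-a-b)/2}A_{\eps/z}(\cdot),\qquad a+b=2H(d+|k|)-3 .
\end{equation}
Let $J_n$ be the projection on the $n$-th Wiener chaos. The Hermite expansion gives
\begin{equation}\label{chaos}
J_ng_\eps(X_t-X_s)=\varphi_{n,\eps}(t-s)\,\wick{P_n(X_t-X_s)} .
\end{equation}
For $n\ge1$, $P_n\ne0$ exactly when $n\in\{q,q+2,\dots\}$. The covariance of two variables $\wick{P_n(X_t-X_s)}$ is then a positive constant times the $n$-th power of the covariance of the corresponding increments of $X^1$.

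Let $m$ be the least integer with $m\ge2$ and $m(1-H)>1/2$, and fix $\mu\in(1/2,1)$ with $\mu\le m(1-H)$. Put
\[ \Pi=I-\sum_{n<m}J_n,\qquad R_\eps=\Pi A_\eps . \]
By hypercontractivity, $\Pi$ is bounded on $L^r$ for $2\le r<\infty$. The finitely many chaoses that we have removed can be handled directly from (\ref{chaos}), so the main task is the following.

\begin{proposition}\label{rem}
In the convergent case $R_\eps(T)$ converges in $L^2$. In the divergent case $\|R_\eps(T)\|_2=O(\sqrt V)$ and $V^{-1/2}R_\eps\Rightarrow\sigma W\circ\Lambda$ with $\sigma>0$.
\end{proposition}

When $a\le0\le b$, the variance escapes to chaoses of unbounded order, so we cannot work one chaos at a time. Away from the diagonal we use the Fourier expansion of moments, as in \cite{R1,M}. We bound all moments by a single Sobolev norm and show that, as in \cite{CLMR}, only cycles of length two survive. We then cut the triangle dyadically, following Varadhan and Le Gall \cite{V,LG}. Pieces of the same size are summed by martingale methods, and pieces of different sizes are nearly orthogonal. If $a<0$ the large pieces dominate, which produces the random clock. If $a\ge0$ the small pieces dominate, and the clock averages out.

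\section{Regions away from the diagonal}

All regions in this section lie in a fixed bounded subset of $\{t-s\ge\eta\}$, $\eta>0$, on which the constants may depend. For a real function $g(x)=\int\hat g(p)e^{ip\cdot x}dp$ with $\hat g\in L^1$, put
\[ A(g,D)=\iint_Dg(X_t-X_s)\,ds\,dt,\quad\omega(p)=(1+|p|)^{-1/H},\quad\|g\|_*=\|\omega\hat g\|_2 . \]
Note that $\omega\in L^2$ exactly when $Hd<2$.

\begin{lemma}\label{mom}
Suppose that on $D$ the variable $t$ is confined to an interval of length $h$. Then $EA(g,D)^2\le Ch\|g\|_*^2$. If $Hd<2$, then also
\[ EA(g,D)^4\le Ch^{2-Hd/2}\|g\|_*^4,\qquad|EA(g,D)^n|\le C_n\|g\|_*^n\quad(n\ge1). \]
\end{lemma}

\noindent{\bf Proof:} Assume $\|g\|_*=1$. For later use we insert a fixed factor $G=e^{iY}$, where $Y$ is a finite real linear combination of coordinates of $X$ at fixed times. We have
\begin{equation}\label{expand}
E\Big[G\prod_{j=1}^nA(g,D_j)\Big]=\int_{\prod D_j}\int\prod_j\hat g(p_j)\,E\big[Ge^{i\sum_jp_j\cdot(X_{t_j}-X_{s_j})}\big]\,dp\,ds\,dt .
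\end{equation}
Order the $2n$ times as $\tau_1<\dots<\tau_{2n}$, with gaps $\Delta_i=\tau_{i+1}-\tau_i$. Give $s_j$ the {\it charge} $p_j$ and $t_j$ the charge $-p_j$, and let $u_i$ be the total charge of $\tau_1,\dots,\tau_i$. The sum in the exponent is $\sum u_i\cdot(X_{\tau_{i+1}}-X_{\tau_i})$. By local nondeterminism \cite{Be,P}, its variance is at least $c\sum\Delta_i^{2H}|u_i|^2$. Since $\Var(Y'+Y)\ge\frac12\Var Y'-\Var Y$, the inner expectation has modulus at most
\begin{equation}\label{lnd}
C\exp\Big(-c\sum_i(\Delta_i^H|u_i|)^\beta\Big).
\end{equation}
Here $\beta=2$, but we will use only that $0<\beta\le2$.

Call a gap {\it long} if it exceeds $\eta/(2n)$. The long gaps split the times into {\it clusters}, and $s_j,t_j$ always lie in different clusters. Fix the ordering and the set of long gaps, for which there are finitely many choices. In a cluster of $l$ points, let $y_0=0,y_1,\dots,y_l$ be the partial sums of its own charges. Each $y_i$ differs from the corresponding $u$ by the charge preceding the cluster, which is $0$ or belongs to a long gap. So, after decreasing $c$, we may replace the $u$'s inside each cluster by the $y$'s in (\ref{lnd}) and keep a factor $e^{-c|y_l|^\beta}$. On integrating out the times, each cluster contributes at most a constant times
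\[ \Psi=e^{-c|y_l|^\beta}\prod_{i=1}^{l-1}\omega(y_i). \]

Every $p_j$ occurs in exactly two of these factors. The generalized Cauchy--Schwarz inequality \cite{F} bounds the integral of such a product by the product of the $L^2$ norms of the factors. We apply it with the even measure $|\hat g(p)|dp$ in each variable, and obtain
\begin{equation}\label{chain}
\int\prod_{\rm clusters}\Psi\ \prod_j|\hat g(p_j)|\,dp_j\le\prod_{\rm clusters}\langle\phi,K^{l-1}\psi\rangle^{1/2}.
\end{equation}
Here $\phi=\omega|\hat g|$, $\psi(y)=e^{-2c|y|^\beta}/\omega(y)$, and $K$ is the operator with kernel $\omega(x)|\hat g(x-y)|\omega(y)$. Since $\omega(x)\wedge\omega(y)\le C\omega(x-y)$,
\begin{equation}\label{ker}
K(x,y)\le C\phi(x-y)\big(\omega(x)+\omega(y)\big).
\end{equation}
Now $\|\phi\|_2=1$ and $\psi\in L^1\cap L^2$, so $\|K\psi\|_2\le C$. This bounds (\ref{chain}) when all $l\le2$. If $Hd<2$, then the Hilbert--Schmidt norm of $K$ is at most $C\|\omega\|_2$, which bounds (\ref{chain}) for all $l$.

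To obtain the powers of $h$ we may assume $h\le\eta/8$. For $n\in\{2,4\}$ the $t_j$ then form one cluster. Its position contributes a factor $h$, and in its $\Psi$ we may replace $\omega$ by $\omega_h=h\wedge\omega$. The corresponding kernel satisfies (\ref{ker}) with $\omega_h$ in the last factor. So this cluster contributes at most $Ch$ if $n=2$, and at most $Ch\|\omega_h\|_2\le Ch^{2-Hd/2}$ if $n=4$. \qed

\medskip
When $Hd<2$ the Dirac mass has finite norm. Lemma \ref{mom} then defines $\alpha(D)=A(\delta_0,D)\ge0$ as a limit in every $L^n$, and $E\alpha(D)=f_1(0)\iint_D(t-s)^{-Hd}$. Put
\[ \kappa=\int_\R Ee^{iX^1_t}dt,\qquad\Theta(\eps)=(2\pi)^d\kappa^2\|g_\eps\|_*^2 . \]
If $b<0$, then $g_\eps$ is Cauchy in $\|\cdot\|_*$. Otherwise $\Theta(\eps)\sim\Theta_0\eps^{-b}$ for $b>0$ and $\Theta(\eps)\sim\Theta_0L$ for $b=0$, where
\begin{equation}\label{theta}
\Theta_0=\frac{\kappa^2}{(2\pi)^d}\times
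\begin{cases}\int p^{2k}|p|^{-2/H}|Ee^{ip\cdot X_1}|^2dp,&b>0,\\[2pt] H\int_{|p|=1}p^{2k}\,dS(p),&b=0.\end{cases}
\end{equation}

\begin{lemma}\label{mixed}
Let $Hd<2$ and $b\ge0$, and let $D_1,\dots,D_n$ be polygons. The vector $(\Theta(\eps)^{-1/2}A_\eps(D_j))_j$ converges in law, jointly with $X$ and with all moments. Given $X$, the limit is centered Gaussian with covariances $\alpha(D_j\cap D_{j'})$.
\end{lemma}

\noindent{\bf Proof:} Take $g=g_\eps/\|g_\eps\|_*$ in (\ref{expand}). As $\eps\to0$,
\begin{equation}\label{flat}
\|\phi\|_\infty\to0,\qquad\|\omega\,(\hat g(\cdot+\xi)-\hat g)\|_2\to0\ \text{ locally uniformly in }\xi .
\end{equation}
Indeed, $\omega|\hat g_\eps|\le C(1+\eps^{(Hd-b)/2})$, and the difference $\hat g_\eps(p+\xi)-\hat g_\eps(p)$ is bounded by $C(1+|p|)^{|k|-1}e^{-c(\eps^H|p|)^\beta}$. We will let $\eps\to0$ and then $M\to\infty$, and discard regions whose absolute integral vanishes in this limit.

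{\it Step 1.} Call $y_i$ small if $|y_i|\le M$, and large otherwise. By (\ref{flat}) and (\ref{ker}), the $L^2$ norms of $\phi$ and of the kernel $K$, restricted to small arguments, tend to $0$ with $\eps$. The norms of $K$ and $\psi$ restricted to large arguments tend to $0$ as $M\to\infty$, uniformly in $\eps$. Inserting indicators in (\ref{chain}), we may therefore assume that in each cluster $y_0,y_1,\dots,y_l$ are alternately small and large, and that $y_l$ is small. Thus $l$ is even, and each {\it couple} $\{\tau_{2i-1},\tau_{2i}\}$ lies in one cluster and has total charge of modulus at most $2M$.

{\it Step 2.} Form a graph on the $n$ couples, in which edge $j$ joins the couples containing $s_j$ and $t_j$. It has no loops and all degrees are $2$, so it is a union of cycles. The gap inside a couple supplies a factor $\omega(y)\le C_M\omega(p_j)$, where $j$ is either edge at that couple. After orienting the cycles, we see that the integrand on the left of (\ref{chain}) is at most $C_M\prod\phi(p_j)$. Along a cycle the $p_j$ agree up to sign and an error $O(M)$. By H\"older's inequality, a cycle of length $l$ contributes at most $C_M\int\phi^l\le C_M\|\phi\|_\infty^{l-2}$. So only cycles of length $2$ remain. In particular (\ref{expand}) tends to $0$ for odd $n$.

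{\it Step 3.} For a pairing $\pi$ of $\{1,\dots,n\}$, let $\Omega_\pi$ be the set on which, for each $\{j,j'\}\in\pi$, both $\{s_j,s_{j'}\}$ and $\{t_j,t_{j'}\}$ are couples and $|p_j+p_{j'}|\le2M$. These sets are disjoint, and everything outside their union has been discarded. On $\Omega_\pi$ substitute, for each pair,
\[ p_{j'}=p,\quad p_j=\xi-p,\quad s_{j'}=s_j+\omega(p)x,\quad t_{j'}=t_j+\omega(p)x' . \]
The pair then carries the weight $\omega(p)^2\hat g(p)\hat g(\xi-p)$. By (\ref{flat}), this differs by $o(1)$ in $L^1(dp)$ from the probability density $\phi^2$, whose mass escapes to infinity. The pair's contribution to the exponent is
\[ \xi\cdot(X_{t_j}-X_{s_j})+p\cdot(X_{t_j+\omega(p)x'}-X_{t_j})-p\cdot(X_{s_j+\omega(p)x}-X_{s_j}). \]
Let all the $p$'s tend to infinity, with the base points $s_j,t_j$ distinct. The last two terms converge in law to $X^1_{x'}$ and $X^1_x$. All such terms become independent of one another and of any finitely many values of $X$, since the covariances tend to $0$. By (\ref{lnd}) the expectation is bounded on $\Omega_\pi$ by $C_M\prod\exp(-c|x|^{H\beta}-c|x'|^{H\beta})$. By dominated convergence, the integral over $\Omega_\pi$ tends to
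\[ E\Big[G\prod_{\{j,j'\}\in\pi}\kappa^2\int_{|\xi|\le2M}\iint_{D_j\cap D_{j'}}e^{i\xi\cdot(X_t-X_s)}ds\,dt\,d\xi\Big]. \]
By Lemma \ref{mom}, this tends to $E[G\prod(2\pi)^d\kappa^2\alpha(D_j\cap D_{j'})]$ as $M\to\infty$.

Repetitions among the $D_j$ are allowed and $G$ is arbitrary. So every subsequential limit has, given $X$, the moments of the stated Gaussian law, and these moments determine it. \qed

\section{Sums of local variables}

Represent $X_t=c_H\int[(t-x)_+^{H-1/2}-(-x)_+^{H-1/2}]dB_x$ with a two-sided Brownian motion $B$, and let $\F_t$ be generated by the increments of $B$ before time $t$. A variable {\it lives on} $I$ if it is a function of the increments of $X$ in $I$. This property is preserved by $\Pi$. By self-similarity, the next lemma applies with any unit of time.

\begin{lemma}\label{sums}
(a) Let $2\le r\le4$. If $Y_i=\Pi Y_i$ lives on $[i-1,i+1]$ and $\|Y_i\|_r\le1$, then
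\[ \Big\|\sum_{i=0}^{n-1}Y_i\Big\|_r\le C\sqrt n,\qquad\Big\|\sum_{i=0}^{n-1}E[Y_i|\F_0]\Big\|_r\le Cn^{1-\mu}. \]

(b) Let $1<r\le2$. There are $\delta_n\to0$ such that the integer shifts $U_i$ of any function $U$ of $(X_t)_{0\le t\le1}$ and $B_1-B_0$ satisfy $\|n^{-1}\sum_{i=0}^{n-1}U_i-EU\|_r\le\delta_n\|U\|_r$.

(c) Let $2<r\le4$. There are $n\ge2$ and $C$ such that the integer shifts $Y_i$ of any $Y=\Pi Y$ living on $[0,1]$ satisfy $\|n^{-1/2}\sum_{i=0}^{n-1}Y_i\|_r\le C\|Y\|_2+\frac12\|Y\|_r$.
\end{lemma}

\noindent{\bf Proof:} For a step function $\varphi$ on $[0,2]$, the variable $\xi=\int\varphi\,dX^1$ has variance $c\int|\hat\varphi(\zeta)|^2|\zeta|^{1-2H}d\zeta$. Extending a function $\chi\in C^1[0,2]$ to one with compact support, we get $|\int\varphi\chi|\le C\|\xi\|_2\|\chi\|_{C^1}$ from Plancherel's theorem. For $l\ge1$,
\[ E[\xi|\F_{-l}]=c_H(H-\tfrac12)\int_{-\infty}^{-l}\Big(\int\varphi(t)(t-x)^{H-3/2}dt\Big)dB^1_x . \]
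So conditioning on $\F_{-l}$ has norm $\rho_l\le Cl^{H-1}$ on the Gaussian space of $[0,2]$. On the $n$-th chaos it acts as the $n$-th tensor power, with norm at most $\rho_l^n$. On that chaos we also have $\|\cdot\|_4\le3^{n/2}\|\cdot\|_2$. (See \cite[Chapters 4 and 5]{J} for both facts.) Summing over $n\ge m$ for large $l$, and using contractivity for small $l$, we find
\begin{equation}\label{mix}
\|E[Y|\F_{-l}]\|_r\le Cl^{-\mu}\|Y\|_r\qquad(2\le r\le4)
\end{equation}
for every $Y=\Pi Y$ living on $[0,2]$.

(a) The second bound follows from (\ref{mix}). For the first we telescope, as one does for mixingales \cite{Mc}:
\[ Y_i=\sum_{j\ge0}\big(E[Y_i|\F_{i+2-2^j}]-E[Y_i|\F_{i+2-2^{j+1}}]\big). \]
The $j$-th terms have norm at most $C2^{-j\mu}$, and they are martingale differences along each residue class of $i$ modulo $2^j$. By Burkholder's inequality their sum over $i$ has norm at most $C\sqrt{2^jn}\,2^{-j\mu}$. This is summable in $j$.

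(b) Adjoining $B_1-B_0$ adds finitely many dimensions to the Gaussian space, so the norm of conditioning on $\F_{-l}$ still tends to $0$. Hence the correlation of $U_0$ and $U_l$ tends to $0$ uniformly in $U$. This proves the case $r=2$. Interpolation with the trivial bound in $L^1$ gives the rest.

(c) Write $n=Nn'$, and let $U_0,\dots,U_{N-1}$ be the sums of successive groups of $n'$ terms, divided by $\sqrt{n'}$. Apply Burkholder's inequality to $U_i-E[U_i|\F_{in'}]$, and then use (a) and (b):
\begin{align*}
\Big\|N^{-1/2}\sum U_i\Big\|_r&\le C\Big\|N^{-1}\sum U_i^2\Big\|_{r/2}^{1/2}+C\sqrt N\,n'^{\,1/2-\mu}\|Y\|_r\\
&\le C\|Y\|_2+C\big(\sqrt{\delta_N}+\sqrt N\,n'^{\,1/2-\mu}\big)\|Y\|_r .
\end{align*}
Choose $N$ large, and then $n'$ large. \qed

\section{Regions near the diagonal}

Let $\eps_j=2^j\eps$. Define the {\it bands} $\B_0=\{0<t-s\le\eps\}$ and $\B_j=\{\eps_{j-1}<t-s\le\eps_j\}$ for $j\ge1$. Only those with $\eps_j\le2T_0$ will occur. Set $V=1$ in the convergent case.

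If $Hd<2$, put $r=4$ and $\nu=\frac12-\frac{Hd}8$, and let $w_j$ be $1$, $\sqrt{j+1}$ or $2^{jb/2}$ according as $b<0$, $b=0$ or $b>0$. If $Hd\ge2$, so that $a\ge1$ and $b\ge0$, put $w_j=2^{j(b/2+1/4)}$, take $r>2$ close to $2$, and take $\nu\in(1/r,1/2)$. In both cases $1/r<\nu<1/2$. Put $v_j=\eps_j^{-(a+b)/2}w_j$.

If $D\subset\B_j$ and $t$ is confined on $D$ to an interval of length $h\le\eps_j$, then
\begin{equation}\label{block}
\|R_\eps(D)\|_r\le Ch^\nu\eps_j^{1/2-\nu}v_j .
\end{equation}
To see this, rescale $\eps_j$ to $1$ by (\ref{scale}). For $j=0$ the integrand is then bounded. For $j\ge1$ apply Lemma \ref{mom} to $g_{2^{-j}}$. When $Hd\ge2$, interpolate between the $L^2$ bound of that lemma and the $L^\infty$ bound coming from $|g_{2^{-j}}|\le C2^{jH(d+|k|)}$. The factor $2^{j/4}$ absorbs the loss when $r$ is close to $2$.

Checking the cases in the definition of $V$, we find, for some $\delta>0$ and every $\eta>0$,
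\begin{align}
&\textstyle\sum_jv_j^2\le CV&&\text{always},\label{v1}\\
&v_j\le C\eps_j^\delta\sqrt V&&\text{if $a<0$, and in the convergent case},\label{v2}\\
&\textstyle\sum_{\eps_j\ge\eta}v_j=o(\sqrt V)&&\text{in the divergent case with $a\ge0$}.\label{v3}
\end{align}
Cut a band at the times $t\in\eps_j{\bf Z}$. Then (\ref{block}) and Lemma \ref{sums}(a) give
\begin{equation}\label{band}
\|R_\eps(D)\|_r\le C\sqrt h\,v_j\qquad(D\subset D_h\cap\B_j,\ h\ge\eps).
\end{equation}
On the intersection of $\B_j$ with $[0,S]\times[S,S+h]$, the variable $t$ lies in an interval of length $h\wedge\eps_j$. Summing over the bands that meet this rectangle,
\begin{equation}\label{rect}
\|R_\eps([0,S]\times[S,S+h])\|_r\le Ch^\nu\sum_j\eps_j^{1/2-\nu}v_j .
\end{equation}

\begin{lemma}\label{cov}
Let $(s,t)\in\B_j$ and $(s',t')\in\B_{j'}$, where $j'\le j$, and put
\[ \Gamma=(\eps_j\eps_{j'})^{H(d+|k|)}\big|\Cov\big(\Pi g_\eps(X_t-X_s),\Pi g_\eps(X_{t'}-X_{s'})\big)\big| . \]
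There is $K_0$ such that $\Gamma\le C(|t-t'|/\eps_j)^{-2\mu}$ if $|t-t'|\ge K_0\eps_j$. If $j-j'\ge K_0$, then $\int_\R\Gamma\,dt'\le C\eps_j2^{-\mu(j-j')}$, with $t'-s'$ held fixed.
\end{lemma}

\noindent{\bf Proof:} Let $u=t-s$ and $u'=t'-s'$, and let $\rho$ be the correlation of the two increments of $X^1$. The function
\[ z\mapsto\iint\hat g_\eps(p)\hat g_\eps(p')e^{-\frac12u^{2H}|p|^2-\frac12u'^{2H}|p'|^2-z(uu')^Hp\cdot p'}dp\,dp' \]
is analytic and bounded by $C(\eps_j\eps_{j'})^{-H(d+|k|)}$ on $|z|\le1/2$. Its $n$-th Taylor term, evaluated at $\rho$, is the covariance of the $n$-th chaoses. Hence $\Gamma\le C|\rho|^m$ when $|\rho|\le1/4$. In the first case $|\rho|\le C(|t-t'|/\eps_j)^{2H-2}$, and the claim follows.

In the second case rescale so that $[s,t]=[0,1]$, and hence $u'\le2^{1+j'-j}$. Then
\[ \rho=u'^{-H}\int_{t'-u'}^{t'}\chi,\qquad\chi(y)=\tfrac12\tfrac d{dy}\big(|y|^{2H}-|y-1|^{2H}\big). \]
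If $H\ge1/2$, then $\chi\in L^\infty\cap L^m$, so $\|\rho\|_\infty+\|\rho\|_m\le Cu'^{1-H}$. If $H<1/2$, then $\|\rho\|_\infty\le Cu'^H$, and $\chi\in L^1$ gives $\|\rho\|_1\le Cu'^{1-H}$. In both cases $|\rho|\le1/4$ for large $K_0$, and $\int|\rho|^mdt'\le Cu'^\mu$. \qed

\medskip
Put $S_j(h)=R_\eps(D_h\cap\B_j)$. Use Lemma \ref{cov} when $|j-j'|\ge K_0$, and (\ref{band}) otherwise. This gives
\begin{equation}\label{orth}
|\Cov(S_j(h),S_{j'}(h))|\le Ch\,v_jv_{j'}2^{-(\mu-1/2)|j-j'|}\qquad(h\ge\eps).
\end{equation}

\begin{lemma}\label{tight}
For $h\le T_0$ we have $\|R_\eps(h)\|_r\le C\sqrt{hV}$. The processes $V^{-1/2}R_\eps$ are tight.
\end{lemma}

\noindent{\bf Proof:} For $h\le\eps$ the bound follows from $|A_\eps(h)|\le Ch^2\eps^{-H(d+|k|)}\le C\sqrt h\,v_0$. Together with (\ref{orth}) and (\ref{v1}), this gives $\|R_\eps(h)\|_2\le C\sqrt{hV}$ for all $h\le T_0$.

Let $x(h)=\|R_\eps(h)\|_r/\sqrt{hV}$, and take $n$ from Lemma \ref{sums}(c). For $h>\eps$, split $D_h$ into $n$ equal triangles and $n-1$ rectangles. By (\ref{rect}) each rectangle contributes at most $C\sqrt{hV}$. So $x(h)\le\frac12x(h/n)+C$, and iteration shows that $x$ is bounded.

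Using (\ref{rect}) again, $\|R_\eps(T)-R_\eps(S)\|_r\le C|T-S|^\nu\sqrt V$. Since $\nu r>1$, Kolmogorov's criterion applies. \qed

\begin{lemma}\label{var}
In the divergent case with $a\ge0$, there is $\sigma\in(0,\infty)$ such that $V^{-1}\Var R_\eps(h)\to\sigma^2h$ for every $h>0$.
\end{lemma}

\noindent{\bf Proof:} Fix $l\ge0$, and cut both $\B_j$ and $\B_{j-l}$ at the times $t\in\eps_j{\bf Z}$. The pieces form a stationary sequence. By (\ref{block}) and Lemma \ref{cov}, their covariances at lag $i$ are at most $C_l\eps_jv_jv_{j-l}(1+|i|)^{-2\mu}$. Therefore, uniformly as $h/\eps_j\to\infty$,
\[ \Cov(S_j(h),S_{j-l}(h))=h\eps_j^{-a-b}c_{j,l}+o(hv_jv_{j-l}). \]
By scaling, $c_{j,l}$ does not depend on $\eps$. For $j>l$ it is
\begin{equation}\label{cjl}
c_{j,l}=\sum_{i\in{\bf Z}}\Cov\big(R_{2^{-j}}(Q_{0,0}),R_{2^{-j}}(Q_{l,i})\big),
\end{equation}
where $Q_{l,i}=\{i<t\le i+1,\ 2^{-l-1}<t-s\le2^{-l}\}$. The terms with $|i|>K_0+1$ are $O(|i|^{-2\mu})$ uniformly in $j$. Large $l$ is controlled by (\ref{orth}), and large $\eps_j$ by (\ref{v3}). We obtain
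\[ \Var R_\eps(h)=h\Sigma_\eps+o(V),\qquad\Sigma_\eps=\sum_{\eps_j\le1}\eps_j^{-a-b}\Big(c_{j,0}+2\sum_{l=1}^jc_{j,l}\Big). \]
The bound (\ref{orth}) also lets us take limits in $\Sigma_\eps/V$ one value of $l$ at a time.

{\bf Case 1:} $a=0$. By (\ref{chaos}), $A_\eps-R_\eps$ is bounded in $L^2$ on each $Q_{l,i}$. So Lemma \ref{mixed} shows that $c_{j,l}/\Theta(2^{-j})$ tends to $E\alpha(Q_{0,0})=f_1(0)\log2$ if $l=0$, and to $0$ if $l>0$. Summing over $j$, we find that $\Sigma_\eps/V$ tends to $f_1(0)\Theta_0$ if $b>0$, and to $\frac12f_1(0)\Theta_0$ if $b=0$.

{\bf Case 2:} $a>0$, $a+b>0$. Here $v_j/\sqrt V$ decays geometrically, so $\Sigma_\eps/V$ is a partial sum of a fixed absolutely convergent series.

{\bf Case 3:} $a>0$, $a+b=0$. Here $b<0$, so the variables in (\ref{cjl}) converge in $L^2$ as $j\to\infty$, by Lemma \ref{mom}. Thus $c_{j,l}$ converges, and so does $\Sigma_\eps/L$.

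It remains to show that the limit is positive in Cases 2 and 3. Let $\eps$ be a power of $2$, so that
\begin{equation}\label{long}
\Sigma_\eps=\lim_{h\to\infty}h^{-1}\Var R_\eps(D_h\cap\{t-s\le1\}).
\end{equation}
Keep a single chaos $n\ge m$ with $P_n\ne0$. The spectral representation of $X$ gives
\[ \Sigma_\eps\ge c\int_{\zeta_1+\dots+\zeta_n=0}\Big|\int_0^1\varphi_{n,\eps}(u)F_\zeta(u)du\Big|^2\prod_j|\zeta_j|^{-1-2H}d\zeta, \]
where $F_\zeta(u)=\prod_j(e^{i\zeta_ju}-1)$. Fourier inversion and Fubini's theorem are justified by Young's inequality, since $(1\wedge x^2)|x|^{-1-2H}\in L^1\cap L^{n/(n-1)}$. Substituting $\zeta/z$ for $\zeta$, we see that a set $z^{-1}U$ contributes
\[ cz^{-a-b}\int_U\Big|\int_0^{1/z}\varphi_{n,\eps/z}(u)F_\zeta(u)du\Big|^2\prod_j|\zeta_j|^{-1-2H}d\zeta . \]

For even $n$ let $\zeta^0=(1,-1,\dots,1,-1)$, so that $F_{\zeta^0}=(2-2\cos u)^{n/2}$. For odd $n$ let $\zeta^0=(1,1,-2,1,-1,\dots,1,-1)$, so that $F_{\zeta^0}$ is a nonzero multiple of the derivative of $(1-\cos u)^{(n+1)/2}$. Let $\varphi=\varphi_{n,1}$ in Case 2, and $\varphi=\varphi_{n,0}=u^{-3/2-nH}$ in Case 3. Then $\varphi$ is positive and strictly decreasing, and $(1\wedge u^n)\varphi$ is integrable. Hence $\int_0^\infty\varphi F_{\zeta^0}\ne0$, by an integration by parts when $n$ is odd.

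Take for $U$ a small neighborhood of $\zeta^0$. In Case 2 the choice $z=\eps$ gives $\Sigma_\eps\ge cV$ for small $\eps$. In Case 3 the dyadic $z\in[C\eps,1/C]$ give disjoint sets, each contributing at least $c$, so $\Sigma_\eps\ge cL$. \qed

\section{Completing the proof}

\noindent{\bf Proof of Proposition \ref{rem}:} Lemma \ref{tight} gives the $L^2$ bound and tightness. When (\ref{v2}) holds, (\ref{band}) gives, for small $\eps$,
\[ \|R_\eps(D_T\cap\{t-s\le\eta\})\|_2\le C\eta^\delta\sqrt V . \]
In the convergent case the rest of $R_\eps(T)$ converges in $L^2$ by Lemma \ref{mom}, and hence so does $R_\eps(T)$. If $a<0\le b$, apply Lemma \ref{mixed} to the polygons $D_T\cap\{t-s>\eta\}$, on which $A_\eps-R_\eps$ is bounded in $L^2$. Letting $\eta\to0$, we find that the limit is conditionally Gaussian with covariance $\Theta_0\alpha_{S\wedge T}$, as required.

There remains the divergent case with $a\ge0$. Here (\ref{rect}) and (\ref{v3}) show that each fixed rectangle contributes $o(\sqrt V)$ in $L^r$. Fix $N$, and put
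\[ \xi_i=V^{-1/2}R_\eps(D_{[i/N,(i+1)/N]}),\qquad\Delta B_i=B_{(i+1)/N}-B_{i/N}. \]
Then $V^{-1/2}R_\eps(l/N)-\sum_{i<l}\xi_i\to0$. By Lemmas \ref{tight} and \ref{var}, $\|\xi_i\|_r\le CN^{-1/2}$ and $NE\xi_i^2\to\sigma^2$. Also $E[\xi_i\Delta B_i]=0$, since $m\ge2$. Split the $i$-th interval into $n$ equal parts and use Lemma \ref{sums}(a). This gives
\[ \limsup_{\eps\to0}\|E[\xi_i|\F_{i/N}]\|_r\le Cn^{1/2-\mu} \]
for every $n$, so the left side is $0$.

Now let $N=N(\eps)\to\infty$ so slowly that all these errors, summed over $i\le NT_0$, still vanish. The variables $M_i=\xi_i-E[\xi_i|\F_{i/N}]$ are martingale differences with $E\max_i|M_i|^r\le CN^{1-r/2}\to0$. Lemma \ref{sums}(b), applied in $L^{r/2}$ to $N\xi_0^2$ and $N\xi_0\Delta B_0$, gives
\[ \sum_{i<NT}M_i^2\to\sigma^2T,\qquad\sum_{i<NT}M_i\Delta B_i\to0 \]
in probability. Thus the martingale $\sum_{i<NT}(\Delta B_i,M_i)$ has maximal jump tending to $0$ in $L^1$, and its quadratic covariations have deterministic limits. By the martingale central limit theorem \cite[Theorem 7.1.4]{EK}, it converges to a pair $(B,\sigma W)$ of independent Brownian motions. The same holds conditionally on any event of positive probability in $\F_0$. So $W$ is independent of the whole two-sided path $B$, and hence of $X$. \qed

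\medskip
The proof has also given the constants
\begin{equation}\label{sigma}
\sigma^2=\begin{cases}\Theta_0,&a<0,\\ f_1(0)\Theta_0,&a=0<b,\\ \frac12f_1(0)\Theta_0,&a=b=0.\end{cases}
\end{equation}

We turn to the chaoses of order less than $m$. Put $e_n=\frac12(a+b+1)-n(1-H)$, so that $u^n\varphi_{n,0}(u)=u^{-1-e_n}$. Then $\ell_n\sim c\eps^{-e_n}$ if $e_n>0$, and $\ell_n\sim L$ if $e_n=0$. Call $n$ {\it critical} if $n\ge2$ and $n(1-H)=1/2$.

\begin{lemma}\label{low}
Let $1\le n<m$ and $P_n\ne0$. If $e_n<0$, then $J_nA_\eps$ is tight and converges in $L^2$ at each time. If $e_n\ge0$ and $n$ is not critical, the same holds for $\ell_n^{-1}J_nA_\eps$, with a nonzero limit that equals $Z$ when $n=q$. If $e_n\ge0$ and $n$ is critical, then $\ell_n^{-1}L^{-1/2}J_nA_\eps$ is bounded in $L^2$ and $\ell_n^{-1}L^{-1/2}J_nA_\eps\Rightarrow\sigma'W$ with $\sigma'>0$.
\end{lemma}

\noindent{\bf Proof:} By (\ref{chaos}), $J_nA_\eps(T)=\int_0^{T_0}u^n\varphi_{n,\eps}(u)Y_u(T)\,du$, where
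\[ Y_u(T)=u^{-n}\int_u^{T\vee u}\wick{P_n(X_t-X_{t-u})}\,dt . \]
If $e_n<0$, the weights $u^n\varphi_{n,\eps}$ increase to the integrable function $u^{-1-e_n}$. If $e_n\ge0$, the weights divided by $\ell_n$ converge weakly to the unit mass at $0$.

For $n=1$ and $T\ge u$ we have $Y_u(T)=u^{-1}\int_0^uP_1(X_{T-u+x}-X_x)dx$. So $\|Y_u(T)-Y_u(S)\|_2\le C|T-S|^H$, and $Y_u(T)\to P_1(X_T)$ as $u\to0$.

For $n\ge2$ we have $H\ge3/4$, and $EY_u(S)Y_{u'}(T)=c\iint\gamma^n\,dt\,dt'$. Here $\gamma$ is the average of $H(2H-1)|x-x'|^{2H-2}$ over $[t-u,t]\times[t'-u',t']$, so
\[ 0\le\gamma\le C(|t-t'|+u+u')^{2H-2}. \]
If $n(1-H)<1/2$, dominated convergence shows that $Y_u(T)$ has a nonzero limit in $L^2$ as $u\to0$. Moreover $\|Y_u(T)-Y_u(S)\|_2\le C|T-S|^{1-n(1-H)}$. If $n$ is critical, the same formula gives
\begin{gather*}
\|Y_u(T)-Y_u(S)\|_2^2\le C|T-S|\log(2T_0/u),\\
EY_u(S)Y_{u'}(T)=c'(S\wedge T)\log\frac1{u+u'}+O(1).
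\end{gather*}
Integrating against the weights proves the assertions about $L^2$. Tightness follows from the increment bounds, since all moments are comparable within a chaos.

In the critical case the normalized covariance tends to $c'(S\wedge T)$ if $e_n>0$, and to $\frac13c'(S\wedge T)$ if $e_n=0$. For $0<i<n$, the squared norm of the $i$-th contraction of the kernel of $J_nA_\eps(T)$ with itself is at most
\[ C\ell_n^4\int_{[0,T]^4}\big(|t_1-t_2||t_3-t_4|\big)^{-i/n}\big(|t_2-t_3||t_4-t_1|\big)^{-1+i/n}dt . \]
This is $O(\ell_n^4)$, because integrating out $t_2$ and $t_4$ leaves at most $C(1+|\log|t_1-t_3||)^2$. So the contractions vanish after normalization. A vector of multiple integrals with converging covariances and vanishing contractions has a Gaussian limit \cite{NP,PT}. We include finitely many values of $X$ in the vector, and the last assertion follows. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{main}:} We have $\bar A_\eps=R_\eps+\sum_{q\le n<m}J_nA_\eps$, and $e_n$ is strictly decreasing in $n$. Put $\theta=b$ if $d=1$, and $\theta=a+b$ if $d\ge2$. Then
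\[ 2e_q-\theta=\begin{cases}(2q+1)(H-H_*),&d=1,\\ 2q(H-H_*),&d\ge2.\end{cases} \]

Consider the convergent case. If $H\le H_*$, then $2e_q\le\theta<0$. If $H>H_*$, then (\ref{crit}) forces $d=1$ and $k=0$, and $e_q=3H-3<0$. So every term converges in $L^2$.

In the divergent case $V\to\infty$ and $V\ge c\eps^{-\theta}$. If $H<H_*$, all the low chaoses are therefore $o(\sqrt V)$, which gives (i). If $H\ge H_*$, then $\theta\ge0$, $e_q\ge0$ and $V\le C\eps^{-\theta}L^2$, and the chaoses with $q<n<m$ are $o(\ell_q)$. For $H>H_*$ it follows that $\sqrt V=o(\ell_q)$. This also holds when $H=H_*$ and $d=|k|=1$, since then $V=L\sim\ell_q$. This gives (ii).

In (iii), $q$ is critical and $a>0$, so $V=O(\ell_q^2)$ and the $q$-th chaos dominates. In (iv), $q$ is not critical and $2e_q=\theta$. The table shows that $\ell_q^2/V$ has a finite positive limit, except when $d=2$ and $|k|\ge3$, where it is of order $1/L$. Since $Z$ is a function of $X$, we may add the limits in Proposition \ref{rem} and Lemma \ref{low}.

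In each case the normalization diverges and the limit is nonzero. So (\ref{crit}) is necessary for convergence. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{plane}:} Here $a=b=0$, $q=1$ and $H=H_*=1/2$. We have $\ell_1\sim L$ and $P_1(x)=-x_1/(2\pi)$, so $\lambda Z=-X^1/(2\pi)$. Also $\kappa=4$, $\Theta_0=2/\pi$ and $f_1(0)=1/(2\pi)$, so $\sigma^2=1/(2\pi^2)$ by (\ref{sigma}). \qed

\section{Symmetric stable processes}

Let $X$ be as in Theorem \ref{stab}, and let $\F_t$ be generated by its increments before time $t$. Put $\Pi Y=Y-EY$, so that $R_\eps=\bar A_\eps$, and fix $\mu\in(1/2,1\wedge H)$. Theorem \ref{stab} is then Proposition \ref{rem} for this process. Its proof used the Gaussian law in five places, which we take in turn.

\medskip
{\it 1. Section 3.} The bound (\ref{lnd}) follows from the independence of increments and the inequality $|x+y|^\beta\ge\frac12|x|^\beta-|y|^\beta$. In Step 3 of Lemma \ref{mixed} the short intervals are eventually disjoint. Their increments are independent of one another and of the path with these increments deleted. The deletion changes each value of $X$ by $o(1)$ in probability, which gives the required asymptotic independence.

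\medskip
{\it 2. Lemma \ref{sums}.} Omit $B$ from the statement. The left side of (\ref{mix}) is $0$, and the $U_i$ in (b) are independent. The rest of the proof is unchanged.

\medskip
{\it 3. Lemma \ref{cov}.} The covariance vanishes unless the two intervals overlap. If the overlap has length $z\le u'\le u/4$, the covariance is
\[ \iint\hat g_\eps(p)\hat g_\eps(p')(e^{-E_1}-e^{-E_2})\,dp\,dp', \]
where $E_2=u|p|^\beta+u'|p'|^\beta$ and $E_1=E_2+z(|p+p'|^\beta-|p|^\beta-|p'|^\beta)$. We have
\[ E_1\ge\tfrac12E_2,\qquad|E_1-E_2|\le Cu'\big(|p|^\beta+1_{\{\beta>1\}}|p||p'|^{\beta-1}\big). \]
Rescaling $p$ by $\eps_j^{-H}$ and $p'$ by $\eps_{j'}^{-H}$ gives $\Gamma\le C2^{-(1\wedge H)(j-j')}$. Overlap confines $t'$ to an interval of length at most $2\eps_j$, and the lemma follows.

\medskip
{\it 4. Positivity of $\sigma$ when $a>0$.} The variance of a square integrable functional of a Poisson process is at least that of its first chaos. The latter is the integral, against the intensity, of the square of the mean change caused by adding one point \cite{LP}. Adding a jump $y$ at a time in $[1,h-1]$ changes the mean of the functional in (\ref{long}) by
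\[ G_\eps(y)=\int_0^1u\,[g_{u+\eps}(y)-g_{u+\eps}(0)]\,du . \]
Hence $\Sigma_\eps\ge c\int G_\eps(y)^2|y|^{-d-\beta}dy$.

Suppose $a+b>0$. Then $d+|k|+1>2\beta$, and scaling and Fatou's lemma give
\[ \liminf\frac{\Sigma_\eps}V\ge c\int\frac{G(y)^2}{|y|^{d+\beta}}\,dy,\qquad G(y)=\int_0^\infty u\,[g_{u+1}(y)-g_{u+1}(0)]\,du . \]
The gradient of $G$ is the Fourier transform of a nonzero multiple of the integrable function $p\,p^k|p|^{-2\beta}e^{-|p|^\beta}$. So $G$ is not identically $0$.

Suppose $a+b=0$. Then $2|k|<d$ and $d+|k|=3\beta/2<3$, so $k=0$. The integrand in $G_\eps(y)$ is now negative for $y\ne0$. Keeping only $|y|^\beta\le u\le2|y|^\beta$, we get $|G_\eps(y)|\ge c|y|^{\beta/2}$ for $\eps\le|y|^\beta\le1/2$. Thus $\Sigma_\eps\ge cL$.

\medskip
{\it 5. Independence of $W$ and $X$ when $a\ge0$.} The argument of Section 6, without $B$, shows that $V^{-1/2}R_\eps$ converges in law to a Brownian motion $\sigma W$. Since rectangles are negligible, every joint limit $(X,\sigma W)$ has stationary independent increments. The first component has no Gaussian part and the second has no jumps. By the L\'evy--It\^o decomposition they are independent. This proves Theorem \ref{stab}. \qed

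\end{document}
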